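\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand\ACC{\ensuremath{\mathsf{ACC}^0}}
\newcommand\ACm{\ensuremath{\mathsf{AC}^0[m]}}
\newcommand\AND{\ensuremath{\mathsf{AND}}}
\newcommand\NOT{\ensuremath{\mathsf{NOT}}}
\newcommand\Mod[1]{\ensuremath{\mathsf{Mod}_{#1}}}
\newcommand\tdeg{\mathsf{deg}_{\mathbb{T},\epsilon}}
\newcommand\fnorm[1]{\|\widehat{#1}\|_1}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fourieragain}{Theorem~\ref{thm:fourier}}
\newtheorem*{circuitagain}{Theorem~\ref{thm:circuit}}
\theoremstyle{definition}
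\newtheorem{definition}[theorem]{Definition}

\title{Torus Approximations of \ACC\ Circuits by Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osaki and Mori recently showed that if $C$ is an $\ACm$ circuit of depth
$d$ and size $s$, then $C/2$ is approximated modulo one, with error
$\epsilon$ at every input, by a polynomial of degree at most
$C_m^d(\log s)^{\max\{1,\mu-1\}d}\log(1/\epsilon)$. Here $\mu$ counts the
primes dividing $m$. We give a short proof of the same bound. It rests on
one elementary fact: division by the polynomials $z_i^p-z_i$ represents a
product of $r$ divisibility tests modulo $p^k$ in degree $p(r+k)$.
Consequently, a polynomial with denominator $p^k$ absorbs a layer of
$\Mod p$ gates with no error and a constant-factor loss in degree. Only a
change of prime costs a factor of $\log s$, and that step also disposes of
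the $\AND$ gates. The proof uses no sampling, characters, finite
differences, or merging of circuit layers, and one induction covers every
modulus. We also shorten the proof of the companion bound of Osaki and Mori
in terms of the Fourier $\ell_1$ norm.
\end{abstract}

\section{Introduction}
The polynomial method bounds circuit size from below by showing that small
circuits resemble polynomials of low degree. For circuits with counting
gates of prime modulus, Razborov~\cite{Raz87} and Smolensky~\cite{Smo87}
did this over a finite field. To accommodate composite moduli, Bhrushundi,
Hosseini, Lovett, and Rao~\cite{BHLR19} turned to torus polynomials, which
are real polynomials read modulo one. Let $\|a\|_{\mathbb T}$ be the
distance from $a\in\R$ to the nearest integer. For
$f\colon\{0,1\}^n\to\R$, the quantity $\tdeg(f)$ is the least degree of a
real polynomial $P$ with
\[
 \|P(x)-f(x)\|_{\mathbb T}\le\epsilon\qquad\forall x\in\{0,1\}^n.
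\]
A Boolean function is halved before it is approximated, so that its two
values remain different modulo one.

Osaki and Mori~\cite{OM26} established two upper bounds on this degree. We
reprove both at full strength. Our main contribution is a simpler proof of
the second.

\paragraph{The Fourier bound.}
The first bound involves $\fnorm f$, the $\ell_1$ norm of the Fourier
coefficients of $f$.

\begin{theorem}[\cite{OM26}]\label{thm:fourier}
If $n\ge1$, $f\colon\{0,1\}^n\to\R$, and $0<\epsilon<1/2$, then
\[
 \tdeg(f)=O\left(\log\frac{n(1+\fnorm f)}{\epsilon}\right).
\]
\end{theorem}

Its main consequence is $\tdeg(\AND_n/2)=O(\log(n/\epsilon))$. At
inverse-polynomial error, this meets a lower bound of Krishan and
Vishwanathan~\cite{KV26}.

\paragraph{The circuit bound.}
The second bound applies to circuits made of $\AND$, $\NOT$, and $\Mod m$
gates.

\begin{theorem}[\cite{OM26}]\label{thm:circuit}
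Let $m\ge2$ have $\mu$ distinct prime factors, and put
$\nu=\max\{1,\mu-1\}$. There is a constant $C_m$, determined by $m$, such
that
\[
 \tdeg(C/2)\le C_m^d(\log s)^{\nu d}\log(1/\epsilon)
\]
whenever $C$ is an $\ACm$ circuit of depth at most $d$ and size at most
$s$, with $s\ge2$ and $0<\epsilon<1/4$.
\end{theorem}

Table~\ref{tab:comparison} compares the ingredients of the two proofs of
this theorem. From outside this paper, ours needs only the existence of
finite fields and the congruences of Fermat, Euler, and Lucas.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.23\textwidth}
 >{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Task & Osaki and Mori~\cite{OM26} & This paper\\
\midrule
One zero test & Finite differences and Newton expansion
 & Lemma~\ref{lem:division} (polynomial division)\\
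A product of zero tests & Character expansion, sampling, and a union bound
 & The same lemma\\
$\AND$ gates & The same sampling & Counting roots of a univariate polynomial\\
Exponent $(\mu-1)d$ & Factoring the circuit into Boolean maps and merging
 adjacent maps & Keeping the denominator\\
The cases $\mu=1$, $\mu\ge2$ & Two inductions & One induction\\
\bottomrule
\end{tabularx}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:circuit}.}
\label{tab:comparison}
\end{table}

\paragraph{Proof ideas.}
We descend through the circuit from its output. At each moment we hold an
approximation $P/p^k$, where $p$ is a prime factor of $m$ and $P$ is an
integer polynomial of degree at most $k$ in the values of some gates. Thus
a single parameter $k$ bounds both the degree and the precision.

Suppose that these gates test divisibility by $p$. A monomial of $P$ is a
product of $r\le k$ tests, and we need its value only modulo $p^k$. Treating
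each test separately gives degree $O_p(rk)$, which would square $k$. We
instead reduce the whole product by the polynomials $z_i^p-z_i$, any $k$ of
which multiply to zero modulo $p^k$. This gives degree $O_p(r+k)$, so $k$
grows by a constant factor.

To pass to another prime $p'$, we approximate each of the $s^{O(k)}$ terms
of $P/p^k$ with error $s^{-\Omega(k)}$ and a denominator that is a power of
$p'$. This multiplies $k$ by $O_m(\log s)$. A monomial in $\AND$ gates is
just a longer conjunction, so these gates are removed in the same step.

A layer of the circuit must see all $\mu$ primes. We enter it already
holding one of them, so $\mu-1$ changes suffice. The $\AND$ gates require
that we take this step at least once. This accounts for the exponent
$\nu=\max\{1,\mu-1\}$ per layer.

\paragraph{Organization.}
Section~\ref{sec:related} gives the sources of the ideas, and
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tests} treats
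products of zero tests and conjunctions. Section~\ref{sec:fourier} proves
Theorem~\ref{thm:fourier} and is independent of the other proofs.
Section~\ref{sec:circuits} proves Theorem~\ref{thm:circuit}, and
Section~\ref{sec:conclusion} concludes.

\section{Related work}\label{sec:related}
\paragraph{Polynomials for modular circuits.}
Removing modular gates one prime at a time is the method of
Yao~\cite{Yao90} and of Beigel and Tarui~\cite{BT91}, who used
modulus-amplifying polynomials in the manner of Toda~\cite{Tod91}.
Bhrushundi, Hosseini, Lovett, and Rao~\cite{BHLR19} obtained the first
torus approximations of $\ACC$ from a refinement by Green et
al.~\cite{GKRST95}, with an exponent quadratic in the depth. Krishan and
Sarma~\cite{KS26} give a linear exponent for layered modular circuits at
inverse-polynomial error. Chen and Papakonstantinou~\cite{CP19} addressed
the growth in degree caused by products of modular gates by linearizing the
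products with characters.

The closest work is~\cite{OM26}, which samples from this character
expansion. We share with it the top-down, monomial-by-monomial outline.
We also share the idea of beginning each layer with the prime that ended
the previous one, which Osaki and Mori credit
to~\cite[Section~5.2]{BT91}. Their substitution step forgets the
denominator and costs a factor of $\log s$ each time it is used. To share a
prime between layers, they therefore merge the layers beforehand. Our exact
substitution at a fixed prime makes this unnecessary.

\paragraph{Polynomials modulo prime powers.}
Lowering a degree with polynomials that vanish identically modulo $p^k$ is
a classical device; see Kempner~\cite{Kem21}. For $r=1$, our
Lemma~\ref{lem:division} is a version of modulus amplification. The
additive dependence on $r$ and $k$ is also known: sharp bounds for
integer-valued polynomials appear in the work of Wilson~\cite{Wil06} and
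Schauz~\cite{Sch21}. We claim no novelty for the lemma, only for its use
here. Polynomials with denominator $p^k$ are close relatives of the
nonclassical polynomials of Tao and Ziegler~\cite{TZ12}, and the rounding of
torus polynomials to such denominators appears in~\cite{BHLR19}.

\paragraph{Conjunctions and Fourier sampling.}
Replacing a conjunction by a few linear tests is due to Razborov and
Smolensky~\cite{Raz87,Smo87}. We choose the tests by evaluating a
polynomial over a finite field. This is the standard fingerprint behind the
powering construction of small-bias spaces~\cite{AGHP92}. Osaki and Mori
remark that small-bias spaces yield explicit approximations of $\AND_n$, and
averaging many weighted tests modulo one is already used in~\cite{BHLR19}.
Our proof of Theorem~\ref{thm:fourier}, like the original, uses the sampling
argument of Bruck and Smolensky~\cite{BS92}. The gain there is modest: a
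suitable sample size removes the need to round coefficients.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Logarithms are binary. For integers $M\ge1$ and $z$, the zero test
$\delta_M(z)$ equals $1$ when $M$ divides $z$ and $0$ when it does not. In
particular, $\delta_1\equiv1$. Identities and congruences between functions
on $\{0,1\}^n$ are understood to hold at every input.

\subsection{Circuits}
The gates of an $\ACm$ circuit are $\NOT$ gates and, with arbitrary fan-in,
$\AND$ and $\Mod m$ gates. A $\Mod m$ gate applies $\delta_m$ to the sum of
its inputs, and any gate may read constants. By a \emph{node} we mean an
input bit or a gate other than $\NOT$. We identify a node with the function
it computes. As in~\cite{OM26}, the \emph{size} is the number of nodes. The
\emph{height} of a node is the largest number of $\AND$ and $\Mod m$ gates on
a path ending at it, the node included. The \emph{depth} is the largest
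height.

\subsection{Torus polynomials and forms}
Two functions $F,F'\colon\{0,1\}^n\to\R$ are \emph{$\eta$-close} if
$\|F(x)-F'(x)\|_{\mathbb T}\le\eta$ for all $x$. Errors add when
approximations are summed or chained, by the triangle inequality.

Let $Y=(y_1,\ldots,y_{|Y|})$ be a list of functions
$\{0,1\}^n\to\{0,1\}$. A \emph{literal over $Y$} is $y_i$, $1-y_i$, $0$, or
$1$. A \emph{conjunction} is a product of literals.

\begin{definition}[Forms]
Let $p$ be a prime and $k\ge1$ an integer. A \emph{$(p,k)$-form over $Y$} is
a function $P(y_1,\ldots,y_{|Y|})/p^k$, where $P$ has integer coefficients
and total degree at most $k$.
\end{definition}

Since the $y_i$ are Boolean, $P$ may be taken multilinear. A sum of
$(p,k)$-forms is a $(p,k)$-form, and a $(p,k)$-form is also a $(p,k')$-form
for every integer $k'\ge k$. A $(p,k)$-form over the input bits is a real
polynomial of degree at most $k$.

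\section{Products of modular zero tests}\label{sec:tests}
We begin with the additive degree bound on which the circuit proof rests.

\begin{lemma}[Products of zero tests]\label{lem:division}
For every prime $p$ and all integers $r,k\ge1$, some polynomial
$Z_{r,k}\in\Z[z_1,\ldots,z_r]$ of degree at most $p(r+k)$ satisfies
\begin{equation}\label{eq:division}
 Z_{r,k}(z)\equiv\prod_{i=1}^r\delta_p(z_i)\pmod{p^k}
 \qquad\forall z\in\Z^r.
\end{equation}
\end{lemma}
\begin{proof}
By Euler's theorem, $\prod_i\bigl(1-z_i^{(p-1)p^k}\bigr)$
satisfies~\eqref{eq:division}. Take an integer polynomial of least degree
$D$ that satisfies~\eqref{eq:division}, and suppose that $D>p(r+k)$. Write
any monomial of degree $D$ as $\prod_i z_i^{pb_i+c_i}$ with $0\le c_i<p$.
Then $\sum_i b_i>k$. By Fermat's little theorem, the polynomial
\[
 \prod_{i=1}^r(z_i^p-z_i)^{b_i}z_i^{c_i}
\]
is therefore divisible by $p^k$ at every integer point. It equals the given
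monomial plus terms of lower degree. Subtracting integer multiples of such
polynomials cancels all terms of degree $D$ and
preserves~\eqref{eq:division}, a contradiction.
\end{proof}

A long conjunction has too many factors for Lemma~\ref{lem:division} to be
applied directly. We compress it to $r$ tests by a fingerprint.

\begin{lemma}[Weighted conjunctions]\label{lem:conjunction}
Let $p$ be a prime, let $r,u\ge1$ be integers, and let
$\ell_1,\ldots,\ell_u$ be literals over $Y$. For every $\alpha\in\R$, the
function $\alpha\ell_1\cdots\ell_u$ is $(u/p^r)$-close to a $(p,3pr)$-form
over $Y$.
\end{lemma}
\begin{proof}
We may assume $0\le\alpha<1$. Put $Q=p^r$, and let $N(x)$ be the number of
$a\in\F_Q$ such that
\begin{equation}\label{eq:fingerprint}
 \sum_{j=1}^u\bigl(1-\ell_j(x)\bigr)a^{j-1}=0.
\end{equation}
If the conjunction is true, then $N=Q$. If it is false, then $N$ counts the
roots of a nonzero polynomial of degree less than $u$, so $N<u$. Hence, with
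$c=\lfloor\alpha Q\rfloor$,
\[
 \left|\frac{cN}{Q^2}-\alpha\ell_1\cdots\ell_u\right|\le\frac uQ.
\]
Fix a basis of $\F_Q$ over $\F_p$. For each $a$,
equation~\eqref{eq:fingerprint} then says that $p$ divides $r$ integer
affine polynomials $G_{a,1},\ldots,G_{a,r}$ in $Y$.
Lemma~\ref{lem:division} gives
\[
 N\equiv H:=\sum_{a\in\F_Q}Z_{r,2r}(G_{a,1},\ldots,G_{a,r})\pmod{Q^2},
\]
and $\deg H\le3pr$. Thus $cH/Q^2$ is a $(p,3pr)$-form equal to $cN/Q^2$
modulo one.
\end{proof}

Taking $p=2$ and $r=\lceil\log(n/\epsilon)\rceil$ already gives the bound for
the $\AND$ function.

\begin{corollary}
For $n\ge1$, $\alpha\in\R$, and $0<\epsilon<1/2$, we have
$\tdeg(\alpha\AND_n)\le6\lceil\log(n/\epsilon)\rceil$.
\end{corollary}

\section{Approximation from the Fourier norm}\label{sec:fourier}
For $S\subseteq\{1,\ldots,n\}$, let $\chi_S(x)=\prod_{i\in S}(1-2x_i)$. Each
$f\colon\{0,1\}^n\to\R$ has a unique expansion
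$f=\sum_S\widehat f(S)\chi_S$, and $\fnorm f=\sum_S|\widehat f(S)|$. We use
Hoeffding's inequality~\cite{Hoe63}: a sum of $T$ independent random
variables with values in $[-1,1]$ differs from its mean by more than
$\lambda$ with probability at most $2\exp(-\lambda^2/(2T))$.

\begin{fourieragain}[Explicit form]
If $n\ge1$, $f\colon\{0,1\}^n\to\R$, and $0<\epsilon<1/2$, then
\[
 \tdeg(f)\le\log\frac{2(n+1)(1+\fnorm f)}{\epsilon^2}.
\]
\end{fourieragain}
\begin{proof}
Put $A=\lfloor\fnorm f\rfloor+1$ and
$k=\lceil\log(2(n+1)A/\epsilon^2)\rceil$. Let $X$ equal
$\operatorname{sgn}(\widehat f(S))\chi_S$ with probability
$|\widehat f(S)|/A$ for each $S$, and $0$ with the remaining probability.
Let $P$ be the sum of $2^kA$ independent copies of $X$, so that $P/2^k$ has
mean $f$. For each $x$,
\[
 \Pr\bigl[|P(x)/2^k-f(x)|>\epsilon\bigr]
 \le2\exp\bigl(-2^k\epsilon^2/(2A)\bigr)<2^{-n}.
\]
Hence some outcome has error at most $\epsilon$ at all $2^n$ inputs. In
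every $\chi_S$, and so in $P$, the coefficients of the monomials of degree
$j$ are multiples of $2^j$. The terms of $P/2^k$ of degree at least $k$
therefore vanish modulo one, and $\tdeg(f)\le k-1$.
\end{proof}

\section{From circuits to forms}\label{sec:circuits}
\subsection{Two substitution rules}
Each of the next two lemmas rewrites a form over a list $Y$ as a form over
another list $Y'$. The first keeps the prime and is exact.

\begin{lemma}[Keeping the prime]\label{lem:keep}
Let $t\ge1$ be an integer. Suppose that each member of $Y$ is congruent
modulo $p$ to an integer polynomial of degree at most $t$ in $Y'$. Then every
$(p,k)$-form over $Y$ equals, modulo one, a $(p,2ptk)$-form over $Y'$.
\end{lemma}
\begin{proof}
If $y_i\equiv G_i\pmod p$, then $y_i=\delta_p(G_i-1)$, because $y_i$ is
Boolean. For $1\le r\le k$, Lemma~\ref{lem:division} gives
\[
 y_{i_1}\cdots y_{i_r}\equiv Z_{r,k}(G_{i_1}-1,\ldots,G_{i_r}-1)\pmod{p^k}.
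\]
The right side has degree at most $pt(r+k)\le2ptk$ in $Y'$. Make this
replacement in each nonconstant monomial of the numerator. The numerator is
unchanged modulo $p^k$, so the form is unchanged modulo one.
\end{proof}

The second rule moves to any prime we choose.

\begin{lemma}[Changing the prime]\label{lem:change}
Let $L\ge1$ be an integer with $|Y|,|Y'|<2^L$, and let $p,p'$ be primes,
possibly equal. Suppose that each member of $Y$ is a conjunction of literals
over $Y'$. Then every $(p,k)$-form over $Y$ is $2^{-k}$-close to a
$(p',9p'Lk)$-form over $Y'$.
\end{lemma}
\begin{proof}
The form has at most $(|Y|+1)^k\le2^{Lk}$ monomials. Each is a conjunction
over $Y'$. After repeated literals are deleted, it is either identically
zero or a product of at most $2^L$ literals. Apply
Lemma~\ref{lem:conjunction}, with the prime $p'$ and $r=3Lk$, to each nonzero
monomial weighted by its coefficient, and add the resulting forms. The total
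error is at most $2^{Lk}\cdot2^L\cdot2^{-3Lk}\le2^{-k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circuit}}
To apply Lemma~\ref{lem:keep} to modular gates, we use a standard
congruence. If $q=p^e$ with $e\ge0$, and $z\ge0$ is an integer, then
\begin{equation}\label{eq:lucas}
 \delta_q(z)\equiv\binom{z+q-1}{q-1}\pmod p.
\end{equation}
Indeed, Lucas's theorem says that $\binom ab\equiv\prod_i\binom{a_i}{b_i}$
modulo $p$, where $a_i$ and $b_i$ are the base-$p$ digits of $a$ and $b$. So
the right side of~\eqref{eq:lucas} is $1$ modulo $p$ if the last $e$ digits
of $z+q-1$ all equal $p-1$, that is, if $q$ divides $z$. Otherwise it is
$0$. When $z$ is a sum of literals, the right side is an integer polynomial
of degree at most $q-1$ in them. Namely, it is the $(q-1)$st elementary
symmetric polynomial evaluated at these literals and $q-1$ extra ones.

\begin{circuitagain}[Explicit form]
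Let $m\ge2$ have $\mu$ distinct prime factors, and put
$\nu=\max\{1,\mu-1\}$ and $C_m=4m^2(36m^3)^\nu$. If $C$ is an $\ACm$ circuit
of depth at most $d$ and size at most $s$, with $s\ge2$ and
$0<\epsilon<1/4$, then
\[
 \tdeg(C/2)\le C_m^d(\log s)^{\nu d}\log(1/\epsilon).
\]
\end{circuitagain}
\begin{proof}
For $d=0$, the function $C/2$ is affine and the bound holds. Let $d\ge1$,
and put
\[
 L=\lfloor\log s\rfloor+1\le2\log s,\qquad
 k_0=\lceil\log(1/\epsilon)\rceil+1\le2\log(1/\epsilon).
\]
Let $V_h$ be the list of nodes of height at most $h$. Then $V_0$ consists of
the input bits, and $C$ is a literal over $V_d$. Choose any prime $p$
dividing $m$. Rounding the weight $1/2$ to a multiple of $p^{-k_0}$ gives a
$(p,k_0)$-form over $V_d$ that is $2^{-k_0}$-close to $C/2$. For
$h=d,\ldots,1$, we convert the current form over $V_h$ into a form over
$V_{h-1}$. We write $p$ and $k$ for its current prime and parameter.

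\paragraph{Two moves.}
For each $\Mod m$ gate $g$ of height $h$, let $z_g$ be the sum of its
inputs, which are literals over $V_{h-1}$. During the conversion, the current
list consists of $V_{h-1}$, the functions $\delta_M(z_g)$, and, until they
are deleted, the $\AND$ gates of height $h$. Here $M$ is a divisor of $m$,
initially $m$ itself. The list always has at most $s<2^L$ members.

\begin{itemize}
\item \emph{Divide.} Let $q\ge1$ be the largest power of the current prime
$p$ that divides $M$. Since $q$ and $M/q$ are coprime, \eqref{eq:lucas} gives
\[
 \delta_M(z_g)\equiv\delta_{M/q}(z_g)\binom{z_g+q-1}{q-1}\pmod p.
\]
The right side has degree at most $q\le m$ in $\delta_{M/q}(z_g)$ and
$V_{h-1}$. The other members of the list are kept. So Lemma~\ref{lem:keep},
with $t=m$, replaces $M$ by $M/q$ and $k$ by $2m^2k$, without error.

\item \emph{Switch to a prime $p'$ dividing $m$.} Delete any $\AND$ gates of
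height $h$ from the list. Each member of the old list is a conjunction over
the new one. So Lemma~\ref{lem:change} replaces $p$ by $p'$ and $k$ by
$9mLk$, with error at most $2^{-k}$.
\end{itemize}

\paragraph{Removing one layer.}
Let $p_1,\ldots,p_\nu$ be the prime factors of $m$ other than the current
prime $p$. If there are none, then $\nu=1$ and we take $p_1=p$. Perform the
moves
\[
 \text{divide},\quad\text{switch to }p_1,\quad\text{divide},\quad\ldots,
 \quad\text{switch to }p_\nu,\quad\text{divide}.
\]
The first switch deletes the $\AND$ gates of height $h$. Every prime factor
of $m$ is divided out, so at the end $M=1$ and each $\delta_M(z_g)$ is the
constant $1$. We thus obtain a form over $V_{h-1}$, and $k$ has been
multiplied by
\[
 (2m^2)^{\nu+1}(9mL)^\nu\le2m^2(36m^3\log s)^\nu.
\]

\paragraph{Degree and error.}
After $d$ layers we have a form over the input bits. Its degree is at most
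\[
 k_0\bigl(2m^2(36m^3\log s)^\nu\bigr)^d
 \le C_m^d(\log s)^{\nu d}\log(1/\epsilon).
\]
Errors arise only in the initial rounding and in the switches, and each is
at most $2^{-k}$ for the value of $k$ at that moment. These values are
distinct integers, because a division precedes every switch and increases
$k$. The total error is therefore at most
$\sum_{k\ge k_0}2^{-k}=2^{1-k_0}\le\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have recovered both degree bounds of Osaki and Mori, with the same
dependence on size, depth, and error. For circuits, the simplification comes
from retaining a prime-power denominator throughout the induction. Polynomial
division then makes modular gates cost only a constant factor at their own
prime, and the exponent of $\log s$ is the number of switches. The
applications in~\cite{OM26} of Theorem~\ref{thm:circuit}, to quantum
computation and to conditional lower bounds for the majority function, use
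only its statement and are unaffected.

\begin{thebibliography}{GKRST95}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3, 1992.

\bibitem[BHLR19]{BHLR19}
A.~Bhrushundi, K.~Hosseini, S.~Lovett, and S.~Rao.
Torus polynomials: an algebraic approach to ACC lower bounds.
In \emph{ITCS}, 2019. arXiv:1804.08176.

\bibitem[BS92]{BS92}
J.~Bruck and R.~Smolensky.
Polynomial threshold functions, $AC^0$ functions, and spectral norms.
\emph{SIAM Journal on Computing}, 21, 1992.

\bibitem[BT91]{BT91}
R.~Beigel and J.~Tarui.
On ACC. In \emph{FOCS}, 1991.
Journal version in \emph{Computational Complexity}, 4, 1994.

\bibitem[CP19]{CP19}
S.~Chen and P.~A. Papakonstantinou.
Depth reduction for composites.
\emph{SIAM Journal on Computing}, 48, 2019. ECCC TR16-085.

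\bibitem[GKRST95]{GKRST95}
F.~Green, J.~K{\"o}bler, K.~W. Regan, T.~Schwentick, and J.~Tor{\'a}n.
The power of the middle bit of a \#P function.
\emph{Journal of Computer and System Sciences}, 50, 1995.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[Kem21]{Kem21}
A.~J. Kempner.
Polynomials and their residue systems.
\emph{Transactions of the American Mathematical Society}, 22, 1921.

\bibitem[KS26]{KS26}
V.~Krishan and J.~Sarma.
On $CC^0$ lower bounds for AND via torus polynomials.
arXiv:2607.10236, 2026.

\bibitem[KV26]{KV26}
V.~Krishan and S.~Vishwanathan.
Degree lower bounds for torus polynomials and MAJORITY vs $ACC^0$.
arXiv:2607.12346, 2026.

\bibitem[OM26]{OM26}
S.~Osaki and R.~Mori.
Low-degree torus approximations of the AND function and $\mathsf{ACC}^0$
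circuits. arXiv:2611.32163, 2026.

\bibitem[Raz87]{Raz87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis
with logical addition. \emph{Mathematical Notes}, 41, 1987.

\bibitem[Sch21]{Sch21}
U.~Schauz.
The largest possible finite degree of functions between commutative groups.
arXiv:2103.16467, 2021.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit
complexity. In \emph{STOC}, 1987.

\bibitem[Tod91]{Tod91}
S.~Toda.
PP is as hard as the polynomial-time hierarchy.
\emph{SIAM Journal on Computing}, 20, 1991.

\bibitem[TZ12]{TZ12}
T.~Tao and T.~Ziegler.
The inverse conjecture for the Gowers norm over finite fields in low
characteristic. \emph{Annals of Combinatorics}, 16, 2012.

\bibitem[Wil06]{Wil06}
R.~M. Wilson.
A lemma on polynomials modulo $p^m$ and applications to coding theory.
\emph{Discrete Mathematics}, 306, 2006.

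\bibitem[Yao90]{Yao90}
A.~C.-C. Yao.
On ACC and threshold circuits. In \emph{FOCS}, 1990.

\end{thebibliography}
\end{document}
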